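\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A Short Count of Eigenvalues for Shifted States on Star Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the two Hessian operators at a shifted state of the nonlinear Schr\"{o}dinger (NLS)
equation on a star graph with generalized Kirchhoff boundary conditions. Their non-positive
eigenvalues were described, with multiplicities, by Kairzhan and Pelinovsky. We give a short
proof of this theorem for every power of the nonlinearity, every admissible set of weights,
and every nonzero shift. If the state has $M$ peaks, then one integration by parts shows that
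the Hessian operator for real perturbations has at most $M+1$ non-positive eigenvalues.
Two eigenvectors are explicit, and the other $M-1$ are obtained from one test function on a half-line.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"{o}dinger (NLS) equation on a metric graph models waves in a network of thin
channels, see the book \cite{BK} for the linear theory and the review \cite{KNP} for standing waves.
A single junction is described by a star graph. If the weights in the vertex conditions match the
nonlinearity and are balanced between incoming and outgoing edges, then a solitary wave crosses the
vertex without reflection \cite{Sobirov}. It can also stand at any distance from the vertex, and
these standing waves are known as {\em shifted states}.

For the classical Kirchhoff conditions and an even number $N \geq 4$ of edges, Adami, Cacciapuoti,
Finco, and Noja \cite{ACFN} conjectured that the shifted states are unstable. Kairzhan and Pelinovsky
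\cite{KP} settled the conjecture by determining the non-positive spectrum of the two Hessian operators
$L_{\pm}$ on every balanced star graph. Their theorem was later used in \cite{KPG} to study the drift
of the spectrally stable states.

The proof in \cite{KP} constructs the decaying solution of a scalar Schr\"{o}dinger equation from a
Volterra equation, applies Sturm's theorem on the line, follows the zero of this solution as the
spectral parameter varies, and evaluates an $N \times N$ determinant. The same method was applied to
a $\delta$ interaction at the vertex in \cite{K}. For the latter problem, Angulo Pava and
Goloshchapova \cite[Appendix]{AG} estimated the Morse index from above by computing the deficiency
indices of a non-negative symmetric restriction of $L_+$. General formulas for the Morse index in
terms of the Maslov index are available for systems on a half-line \cite{HS} and for
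non-compact graphs \cite{GPW}.

Our aim is to prove the full theorem of \cite{KP} without any of these tools. We show that a
combination of eigenvectors of $L_+$ with non-positive eigenvalues is determined, up to the
translational mode, by its values at the $M$ peaks of the shifted state. Hence there are at most
$M+1$ independent eigenvectors of this kind, and it remains to exhibit that many. The only spectral
theory needed is self-adjointness, Weyl's theorem on the essential spectrum, and Rayleigh's principle
for the bottom of the spectrum.

The main tool is Jacobi's classical identity for the second variation, also known as Picone's identity
or the ground state representation (see \cite{EFK} for metric trees). It is the usual way to treat
$L_-$, cf. \cite[Proposition 6.1]{ACFN}. The closest precedent for our treatment of $L_+$ is \cite{AG},
to which we owe the idea of imposing Dirichlet conditions at the peaks. Here the case of equality in
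Jacobi's identity takes the place of extension theory, and it controls the negative eigenvalues and
the kernel at once.

Sections \ref{sec-NLS} and \ref{sec-states} fix the notation for the NLS equation and its shifted states.
Section \ref{sec-main} states the theorem, and Section \ref{sec-proof} contains the whole proof.

\section{The NLS equation on a balanced star graph}
\label{sec-NLS}

The star graph $\Gamma$ is made of $N \geq 2$ copies of $\mathbb{R}^+$ joined at $x = 0$.
A function on $\Gamma$ is a vector $U = (u_1,\dots,u_N)$, and we write
$L^2(\Gamma) = \oplus_{j=1}^N L^2(\mathbb{R}^+)$ and $H^2(\Gamma) = \oplus_{j=1}^N H^2(\mathbb{R}^+)$.
The inner product in $L^2(\Gamma)$ is denoted by $\langle \cdot,\cdot \rangle$.

Fix $p > 0$ and $\alpha_1,\dots,\alpha_N > 0$, and set $\beta_j := \alpha_j^{-1/p}$ and
$\beta := (\beta_1,\dots,\beta_N)$. The generalized Kirchhoff conditions require that
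$\alpha_j^{1/p} u_j(0)$ be independent of $j$ and that $\sum_j \alpha_j^{-1/p} u_j'(0) = 0$.
Thus, the domain of the Laplacian $\Delta U = (u_1'',\dots,u_N'')$ is
\begin{equation}
\label{domain}
H^2_{\Gamma} := \left\{ U \in H^2(\Gamma) : \quad U(0) \in {\rm span}(\beta), \quad U'(0) \perp \beta \right\}.
\end{equation}
On this domain, $-\Delta$ is self-adjoint and non-negative, see \cite{KS} and
\cite[Theorem 1.4.4]{BK}. The NLS equation for $\Psi(t,\cdot) \in H^2_{\Gamma}$ reads
\begin{equation}
\label{NLS}
i \partial_t \psi_j = - \partial_x^2 \psi_j - (p+1) \alpha_j^2 |\psi_j|^{2p} \psi_j, \quad 1 \leq j \leq N.
\end{equation}

Let $1 \leq K \leq N-1$ be the number of incoming edges. We put $s_j := 1$ for $j \leq K$ and
$s_j := -1$ for $j > K$. As in \cite{KP}, the graph is assumed to be balanced:
\begin{equation}
\label{balance}
\sum_{j=1}^N s_j \beta_j^2 = 0.
\end{equation}

\section{Shifted states on the star graph}
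\label{sec-states}

The NLS soliton $\phi(x) := \sech^{1/p}(px)$ is even and positive, and it satisfies
$\phi' = -\tanh(px) \phi$. Consequently, for every $\kappa > 0$,
\begin{equation}
\label{powers}
(\phi^{\kappa})'' = \left[ \kappa^2 - \kappa (\kappa + p) \phi^{2p} \right] \phi^{\kappa}.
\end{equation}
The shifted state with parameter $a \in \mathbb{R}$ is the vector
\begin{equation}
\label{shifted}
\Phi(x) := \big( \beta_j \phi(x + s_j a) \big)_{j=1}^N,
\end{equation}
which gives the standing wave $e^{it} \Phi$ of the NLS equation (\ref{NLS}).

Let $a \neq 0$. If $s_j a > 0$, then the $j$-th component of $\Phi$ is decreasing. If $s_j a < 0$,
then it has a peak at $x = |a|$. We denote the set of edges with a peak and their number by
\begin{equation}
\label{peaks}
J := \{ j : \; s_j a < 0 \}, \qquad
M := |J| = \begin{cases} K, & a < 0, \\ N-K, & a > 0. \end{cases}
\end{equation}

\section{Main result on the Hessian operators}
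\label{sec-main}

Consider the differential expressions
$$
\ell_- := -\partial_x^2 + 1 - (p+1) \phi^{2p}, \qquad
\ell_+ := -\partial_x^2 + 1 - (2p+1)(p+1) \phi^{2p}
$$
on the line. The Hessian operators of the action at $\Phi$ are
$$
L_- := -\Delta + 1 - (p+1) \alpha^2 \Phi^{2p}, \qquad
L_+ := -\Delta + 1 - (2p+1)(p+1) \alpha^2 \Phi^{2p},
$$
both with domain $H^2_{\Gamma}$. On the $j$-th edge, the potential $\alpha^2 \Phi^{2p}$ equals
$\phi^{2p}(x + s_j a)$, so that $L_{\pm}$ acts there as $\ell_{\pm}$ in the variable $x + s_j a$.
The next statement is Theorem 4.1 of \cite{KP}, with the value of $\lambda_0$ made explicit.

\begin{theorem}
\label{theorem-main}
Let $p > 0$ and $a \neq 0$, and assume (\ref{balance}). The operator $L_-$ has no negative
eigenvalues, and $0$ is a simple eigenvalue of $L_-$. The non-positive eigenvalues of $L_+$ are
\begin{itemize}
\item the simple eigenvalue $\lambda_0 = -p(p+2)$,
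\item an eigenvalue $\lambda_1 \in (\lambda_0,0)$ of multiplicity $M-1$, that is, $K-1$ if $a < 0$
and $N-K-1$ if $a > 0$ (this eigenvalue is absent if $M = 1$),
\item the simple eigenvalue $0$.
\end{itemize}
The remaining spectrum of $L_-$ and $L_+$ lies in $[\delta,\infty)$ for some $\delta > 0$.
\end{theorem}

\begin{remark}
The conclusions on spectral stability and instability in \cite[Corollary 4.3]{KP} are deduced
there from this theorem and the known criteria for the NLS equation \cite{Grillakis}.
We make no change to that step.
\end{remark}

\section{Count of the non-positive eigenvalues}
\label{sec-proof}

All operators below have real coefficients, so we work with real-valued functions.
Besides $L_{\pm}$, we use the self-adjoint operator $D$ given by $\ell_+$ in $L^2(-|a|,\infty)$
with the Dirichlet condition at $x = -|a|$.

Each of $L_-$, $L_+$, and $D$ is obtained from a self-adjoint operator $-\partial_x^2 + 1 \geq 1$
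by adding a bounded potential which tends to zero at infinity. Such a potential is compact from
$H^2$ to $L^2$, so by Weyl's theorem \cite[Section XIII.4]{RS} it does not change the essential
spectrum. Hence the three operators are bounded from below, and
\begin{equation}
\label{Weyl}
\mbox{\em their spectra in $(-\infty,1)$ consist of isolated eigenvalues of finite multiplicity.}
\end{equation}
The components of any eigenvector of $L_{\pm}$ are smooth on $[0,\infty)$, because they solve linear
differential equations with smooth coefficients.

We begin with three explicit eigenvectors.

\begin{lemma}
\label{lemma-explicit}
The vectors $\Phi$,
$$
G := \big( \beta_j \phi^{p+1}(x + s_j a) \big)_{j=1}^N, \quad \mbox{and} \quad
T := \partial_a \Phi = \big( s_j \beta_j \phi'(x + s_j a) \big)_{j=1}^N
$$
belong to $H^2_{\Gamma}$ and satisfy $L_- \Phi = 0$, $L_+ G = \lambda_0 G$, and $L_+ T = 0$,
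where $\lambda_0 = -p(p+2)$. The components of $\Phi$ and $G$ have no zeros on $[0,\infty)$.
Those of $T$ vanish only at the peaks $x = |a|$, $j \in J$, and these zeros are simple.
\end{lemma}

\begin{proof}
Formula (\ref{powers}) with $\kappa = 1$ and $\kappa = p+1$ gives $\ell_- \phi = 0$ and
$\ell_+ \phi^{p+1} = \lambda_0 \phi^{p+1}$. The derivative of the first equation is $\ell_+ \phi' = 0$.
Let $Z$ be $\Phi$, $G$, or $T$, and let $f$ be $\phi$, $\phi^{p+1}$, or $\phi'$, respectively.
By parity, $z_j(0) = \beta_j f(a)$ and $z_j'(0) = s_j \beta_j f'(a)$ in all three cases, so that
$Z \in H^2_{\Gamma}$ by (\ref{balance}). Finally, $\phi > 0$, whereas $\phi'$ vanishes only at the
origin and $\phi''(0) = -p \neq 0$.
\end{proof}

The next lemma is Jacobi's identity on $\Gamma$, together with its case of equality.

\begin{lemma}
\label{lemma-Jacobi}
Let $(L,Z)$ be one of the pairs $(L_-,\Phi)$, $(L_+ - \lambda_0,G)$, and $(L_+,T)$.
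Let $U \in H^2_{\Gamma}$ have smooth components on $[0,\infty)$, and assume that $u_j$ vanishes
wherever $z_j$ does. Then $\langle L U, U \rangle > 0$, unless $U$ is a multiple of $Z$.
\end{lemma}

\begin{proof}
The zeros of $z_j$ are simple, so $h_j := u_j/z_j$ extends to a smooth function on $[0,\infty)$.
Since $LZ = 0$, we have
\begin{equation}
\label{pointwise}
(LU)_j \, u_j = -(z_j h_j'' + 2 z_j' h_j') z_j h_j = (z_j h_j')^2 - F_j',
\end{equation}
where $F_j := z_j^2 h_j h_j' = h_j (z_j u_j' - z_j' u_j)$.

As $x \to \infty$, the ratio $z_j'/z_j$ tends to $-1$ or $-(p+1)$, while $u_j$ and $u_j'$ tend to zero
because $u_j \in H^2(\mathbb{R}^+)$. Hence $F_j = u_j u_j' - u_j^2 z_j'/z_j \to 0$.

At the vertex, $U(0)$ and $Z(0) \neq 0$ are multiples of $\beta$, so $c := h_j(0)$ does not depend on $j$.
Since $U'(0)$ and $Z'(0)$ are orthogonal to $\beta$, we get
$$
\sum_{j=1}^N F_j(0) = c \left[ Z(0) \cdot U'(0) - Z'(0) \cdot U(0) \right] = 0.
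$$
Integrating (\ref{pointwise}) and summing over $j$, we arrive at
$$
\langle L U, U \rangle = \sum_{j=1}^N \int_0^{\infty} (z_j h_j')^2 dx.
$$
The right-hand side is positive unless every $h_j$ is constant, in which case $U = cZ$.
\end{proof}

The remaining eigenvectors are supported on the edges with a peak.

\begin{lemma}
\label{lemma-Dirichlet}
There exist $\lambda_1 < 0$ and an $(M-1)$-dimensional space of vectors $U \in H^2_{\Gamma}$
such that $L_+ U = \lambda_1 U$ and $U(0) = 0$.
\end{lemma}

\begin{proof}
Let $\tau := \tanh(p|a|) > 0$. The function
$$
w := \tau \phi - \phi' = \left[ \tau + \tanh(px) \right] \phi
$$
vanishes at $x = -|a|$, so it lies in the domain of $D$, and it is positive for $x > -|a|$.
It follows from $\ell_+ \phi' = 0$ and $\ell_- \phi = 0$ that
$$
\ell_+ w = \tau (\ell_+ - \ell_-) \phi = -2p(p+1) \tau \phi^{2p+1} < 0.
$$
Therefore $\int_{-|a|}^{\infty} w \, Dw \, dx < 0$, and $\lambda_1 := \inf \sigma(D)$ is negative.
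By (\ref{Weyl}), $\lambda_1$ is an eigenvalue of $D$. Let $v$ be its eigenfunction.
For any numbers $(c_j)_{j \in J}$ with $\sum_{j \in J} \beta_j c_j = 0$, set
$$
u_j(x) := \begin{cases} c_j v(x - |a|), & j \in J, \\ 0, & j \notin J. \end{cases}
$$
Then $U(0) = 0$ and $U'(0) \perp \beta$, so $U \in H^2_{\Gamma}$. Since $s_j a = -|a|$ for $j \in J$,
we also have $L_+ U = \lambda_1 U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
By Lemma \ref{lemma-Jacobi} with $Z = \Phi$, every eigenvector of $L_-$ which is not a multiple
of $\Phi$ has a positive eigenvalue. This proves the assertion on $L_-$.

By Lemma \ref{lemma-Jacobi} with $Z = G$, every eigenvector of $L_+$ which is not a multiple of $G$
has an eigenvalue greater than $\lambda_0$. The vectors in Lemma \ref{lemma-Dirichlet} vanish at the
vertex and $G$ does not. Hence $\lambda_0 < \lambda_1 < 0$ if $M \geq 2$.

Let $E$ be the span of all eigenvectors of $L_+$ with non-positive eigenvalues. Since different
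eigenspaces are orthogonal, $\langle L_+ U, U \rangle \leq 0$ for all $U \in E$.
By Lemma \ref{lemma-Jacobi} with $Z = T$, the kernel of the linear map
$$
E \to \mathbb{R}^M, \qquad U \mapsto \big( u_j(|a|) \big)_{j \in J},
$$
contains only multiples of $T$. Therefore,
$$
\dim E \leq M+1.
$$
On the other hand, Lemmas \ref{lemma-explicit} and \ref{lemma-Dirichlet} supply one eigenvector for
$\lambda_0$, one for $0$, and $M-1$ independent eigenvectors for $\lambda_1$. These $M+1$ vectors
are linearly independent, so they form a basis of $E$. Thus $L_+$ has no other non-positive
eigenvalues, and the multiplicities are exactly as stated.

Finally, $0$ is an isolated point of the spectra of $L_-$ and $L_+$ by (\ref{Weyl}), which gives
$\delta > 0$.
\end{proof}

\begin{remark}
The eigenvectors in Lemma \ref{lemma-Dirichlet} are those found in \cite{KP} from the factors of
the determinant. Copying a Dirichlet eigenfunction onto several identical branches is also a standard
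device for regular trees, see \cite{Solomyak}. As the lowest eigenvalue of $D$, the number $\lambda_1$
depends only on $p$ and $|a|$.
\end{remark}

\begin{remark}
It was observed in \cite{KP} that the Morse index $M$ of $L_+$ equals the number of zeros of the
translational mode $T$. The proof above shows why: each zero of $T$ contributes one linear condition
in Lemma \ref{lemma-Jacobi}.
\end{remark}

\end{document}
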